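\documentclass[pra,12pt]{revtex4}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\newcommand{\sump}{\mathop{{\sum}'}}
\newcommand{\Sp}{\mathrm{Sp}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{\bf Green's functions of a weakly non-ideal Bose gas in the
thermodynamic limit: a proof without anomalous averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density-density and one-particle Green's functions of a Bose gas
with a smooth potential of positive type are determined in the
canonical ensemble, in the limit of high density $n$ at fixed $nu(q)$.
No C-number substitution, decoupling, or assumption of condensation is
used. All errors are uniform in the volume, so the thermodynamic limit
may be taken first. It is proved that, at zero or any bounded
temperature, both functions converge to Bogolyubov's expressions in
the mean over wave vectors. The mean square deviation of the
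collective excitation energy from the Bogolyubov curve is
$O(n^{-1/2})$. The gapped branch proposed by Bobrov and Trigger is the
first moment of the limiting one-particle spectral function, and it
carries no spectral weight.\\

PACS number(s): 05.30.Jp, 03.75.Kk, 03.75.Hh, 67.85.De
\end{abstract}

\maketitle

\section{Introduction}

Bogolyubov \cite{Bog} obtained the spectrum of a weakly non-ideal Bose
gas,
\begin{equation}
\omega_q=\sqrt{\varepsilon_q^2+2nu(q)\varepsilon_q}, \label{spec}
\end{equation}
by treating the zero-momentum operators $a_0$ and $a_0^\dagger$ as
numbers. Here $\varepsilon_q$ is the free-particle energy, $u(q)$ is
the Fourier transform of the potential, and $n$ is the density.
Perturbation theory based on this substitution gives a gapless
one-particle Green's function \cite{HP} with the same poles as the
density-density function \cite{GN}. The coincidence of the poles has
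been disputed \cite{Kita,BT}.

Bobrov and Trigger \cite{BT} avoided the substitution by truncating
the equations of motion in the canonical ensemble. For the
density-density function they recovered (\ref{spec}). For the
one-particle function, one truncation gave (\ref{spec}) again. Another
truncation, which they preferred, gave at low temperature an
undepleted condensate and the gapped branch
\begin{equation}
E_q=\varepsilon_q+nu(q),\qquad \Delta=nu(0). \label{gap}
\end{equation}
The neglected terms were not estimated. To decide between the two
answers one needs estimates that survive the limit of infinite volume.

The rigorous results on the excitations known to us restrict the
volume. The low-lying eigenvalues have been found at fixed volume in
the mean-field limit \cite{Sei,LNSS} and in the Gross-Pitaevskii limit
\cite{BBCS}. The mean-field Gibbs state at fixed volume is known up to
temperatures of the order of the critical one \cite{DNN}.
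Derezi\'nski and Napi\'orkowski \cite{DN} let the side $L$ of the box
grow, subject in three dimensions to $L^5\le{\rm const}\cdot n$. The
derivation of the Bogolyubov dynamics in \cite{PPS} also ties the
volume to the density.

In the thermodynamic limit much is known about static quantities, such
as the energy \cite{GS,FS} and the free energy \cite{HHNST}. Recent
preprints \cite{OAI} announce proofs of condensation and of the
Bogolyubov ground-state momentum distribution for the dilute gas. The
dynamics with $L\to\infty$ taken before $n\to\infty$ has been
controlled at the Hartree level \cite{Fer}, and the dispersion law has
been studied in perturbation theory \cite{DP}. The derivation of
(\ref{spec}) in this order of limits is listed as an open problem in
\cite{Lew}.

In this paper we determine both Green's functions in this order of
limits, and in fact uniformly in $L$. We prove that their spectral
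weight concentrates on (\ref{spec}), with Bogolyubov's residues. This
establishes the density-density result of \cite{BT} with an error
bound, extends it to temperatures comparable with $\Delta$, and rules
out the branch (\ref{gap}).

We use several known ideas. The third-moment sum rule is due to Puff
\cite{Puff}, and its use as a lower bound on the structure factor to
Mihara and Puff \cite{MP}. Convexity bounds of this type at positive
temperature appear in \cite{FB}. Lower bounds on the momentum
distribution from uncertainty relations were given by Pitaevskii and
Stringari \cite{PS}. Number-conserving trial states and the phase
operator of the condensate come from \cite{GA}; see also \cite{LNSS}.
We add two steps. First, the sum-rule bound, integrated over the
coupling constant, reproduces the Bogolyubov free energy. It must
therefore be almost an equality, which forces the spectral line to be
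narrow. Second, a local phase operator transfers this information to
the one-particle function without any long-range order.

\section{Canonical averages and formulation of the results}

We put $\hbar=2m=1$, so that $\varepsilon_q=q^2$, and consider $N=nV$
spinless bosons in a periodic cube of volume $V=L^3$, $L\ge1$. We take
$u(q)=w(q)/n$, where $w$ is a fixed, even, strictly positive Schwartz
function on $\mathbb R^3$. Thus $n$ measures the number of particles
within the range of the potential, and $1/n$ is the coupling constant.
A Gaussian $w$ is admissible, and for a large amplitude it gives a
roton minimum.

As in \cite{BT}, we drop the term with zero momentum transfer, which
is a number in the canonical ensemble. A prime on a sum excludes zero
momentum. The Hamiltonian is $H=K+W$, with
\begin{equation}
K=\sum_p p^2a_p^\dagger a_p,\qquad
W=\frac1n\sum_{i<j}v(x_i-x_j)
=\frac1{2N}\sump_k w(k)\left(|\rho_k|^2-N\right). \label{ham}
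\end{equation}
Here $v(x)=V^{-1}\sump_k w(k)e^{ikx}$ and $\rho_k=\sum_je^{-ikx_j}$.
The first form of $W$ defines it for any number of particles.

Let ${\cal E}_i$ be the eigenvalues of $H$, $p_i$ the canonical
probabilities at temperature $T$, and $F$ the free energy. We
introduce the positive measures
\begin{align}
S_q(d\omega)&=\frac1N\sum_{i,j}p_i|\langle j|\rho_q^\dagger|i\rangle|^2
\delta(\omega-{\cal E}_j+{\cal E}_i)\,d\omega,\nonumber\\
A^>_q(d\omega)&=\sum_{i,j}p_i|\langle j|a_q^\dagger|i\rangle|^2
\delta(\omega-{\cal E}_j+{\cal E}_i)\,d\omega,\label{meas}\\
A^<_q(d\omega)&=\sum_{i,j}p_i|\langle j|a_q|i\rangle|^2
\delta(\omega-{\cal E}_i+{\cal E}_j)\,d\omega.\nonumber
\end{align}
They are even in $q$. Their total masses are the static structure
factor $S(q)$, $1+f_q$ and $f_q=\langle a_q^\dagger a_q\rangle$,
respectively. With $A_q=A_q^>-A_q^<$, the retarded Green's functions
for ${\rm Im}\,z>0$ are
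\begin{equation}
\chi^R(q,z)=n\int\frac{2\omega\,S_q(d\omega)}{z^2-\omega^2},\qquad
g^R(q,z)=\int\frac{A_q(d\omega)}{z-\omega}. \label{green}
\end{equation}

To write Bogolyubov's predictions, put $t_q=\tanh(\omega_q/2T)$ and
$b_q^\pm=(\omega_q\pm q^2)^2/(4q^2\omega_q)$. Then $b_q^+-b_q^-=1$ and
$b_q^++b_q^-=E_q/\omega_q$. The predictions are
\begin{gather}
S^B(q)=\frac{q^2}{\omega_qt_q},\qquad
f_q^B=\frac{E_q}{2\omega_qt_q}-\frac12,\nonumber\\
F^B=\sump_q\left[\frac{\omega_q-E_q}2
+T\ln\left(1-e^{-\omega_q/T}\right)\right],\label{bog}\\
A_q^{>,B}=\sum_\pm b_q^\pm\frac{1\pm t_q}{2t_q}\,\delta_{\pm\omega_q},
\qquad
A_q^{<,B}=\sum_\pm b_q^\pm\frac{1\mp t_q}{2t_q}\,\delta_{\pm\omega_q}.
\nonumber
\end{gather}

Fix any $T_1>0$, any shell $Q=\{q_1\le|q|\le q_2\}$ with $q_1>0$, and
any $z$ with ${\rm Im}\,z>0$. Positive constants $C$ and $c$ may
depend on $w$, $T_1$, $Q$ and $z$, but never on $n$, $L$ or $T$. The
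symbol $o(1)$ denotes a quantity that tends to zero as $n\to\infty$,
\emph{uniformly in $L\ge1$ and $0\le T\le T_1$}. We prove the
following for all sufficiently large $n$, all $L\ge1$ and all
$0\le T\le T_1$.

(A) \emph{The free energy satisfies}
\begin{equation}
|F-F^B|\le CV/n. \label{resA}
\end{equation}

(B) \emph{The density-density function satisfies}
\begin{gather}
\frac1V\sum_{q\in Q}\left[|S(q)-S^B(q)|
+\int(|\omega|-\omega_q)^2S_q(d\omega)\right]\le\frac C{\sqrt n},
\label{resB1}\\
\frac1V\sum_{q\in Q}\left|\frac{\chi^R(q,z)}n
-\frac{2q^2}{z^2-\omega_q^2}\right|\le\frac C{\sqrt n}.\label{resB2}
\end{gather}

(C) \emph{The one-particle function satisfies}
\begin{gather}
\frac1V\sum_{q\in Q}\int\big||\omega|-\omega_q\big|\,
(A_q^>+A_q^<)(d\omega)=o(1),\label{resC1}\\
\frac1V\sum_{q\in Q}\left|g^R(q,z)
-\frac{z+E_q}{z^2-\omega_q^2}\right|=o(1).\label{resC2}
\end{gather}
\emph{Moreover, for every bounded Lipschitz function
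$\varphi(q,\omega)$ that vanishes for $q\notin Q$,}
\begin{equation}
\frac1V\sum_q\int\varphi(q,\omega)\,
(A_q^\gtrless-A_q^{\gtrless,B})(d\omega)=o(1). \label{resC3}
\end{equation}

Statement (A) serves as a tool; at $T=0$ an energy asymptotics of this
kind goes back to \cite{GS}.

It suffices to treat $0<T\le T_1$, since at fixed $N$ and $V$ all
these quantities are continuous at $T=0$. The potential is smooth, so
the eigenfunctions are smooth and the commutators and traces below are
well defined. All estimates are uniform when $w$ is multiplied by a
factor from a compact subset of $(0,\infty)$.

\section{Sum rules for the density-density Green's function}

In this section $W$ is replaced by $\lambda W$, $0<\lambda\le1$, and
$w$ by $\lambda w$ in the Bogolyubov expressions. The constants do not
depend on $\lambda$.

We identify the $N$-particle space with the subspace $N'\le N$ of the
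Fock space ${\cal F}'$ of the nonzero momenta, where
$N'=\sump_pa_p^\dagger a_p$. By the Gibbs variational principle for
$K/2$, the entropy of any state $\Gamma$ on ${\cal F}'$ obeys
\begin{equation}
T{\cal S}(\Gamma)\le\tfrac12\Sp K\Gamma
-T\sump_p\ln\left(1-e^{-p^2/2T}\right)
\le\tfrac12\Sp K\Gamma+CV. \label{entropy}
\end{equation}
The constant wave function has zero energy, so $F\le0$. Since
$\langle W\rangle=\frac12\sump_kw(k)[S(k)-1]$ and
$\sump_kw(k)\le CV$, it follows that
\begin{equation}
\langle K\rangle+\lambda\sump_kw(k)S(k)\le CV. \label{apriori}
\end{equation}

We also need a bound on $S(k)$ where $w$ is small. Let $\eta$ be the
convolution of $(1+x^2)^{-5/2}$ with a nonnegative Schwartz function
whose Fourier transform has compact support, normalized by
$\int\eta=1$. Then $\hat\eta$ has compact support, $\eta$ is
comparable with $(1+|x|)^{-5}$, and
$|\nabla\eta|+|\nabla^2\eta|\le C\eta$. Every Schwartz function is
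bounded by a multiple of $\eta$. From now on functions of $x$ are
periodized. This preserves such bounds by $\eta$, and
$\eta_*=\max\eta\le C$. Define
\begin{equation}
\varrho=\frac1n\Big(\eta_*+\sum_j\eta(x_j)\Big),\quad
\theta=\frac2{1+\varrho},\quad
\xi[h]=\frac1{\sqrt n}\sum_j\Big(h(x_j)-\frac1V\int h\Big).
\label{local}
\end{equation}
Note that $\theta^2\varrho\le1$ and $\theta\varrho\le2$. We have
$\langle|\xi[h]|^2\rangle=V^{-1}\sump_k|\hat h(k)|^2S(k)$ and
$\varrho=1+n^{-1/2}\xi[\eta]+\eta_*/n$. Hence (\ref{apriori}) gives
\begin{equation}
n\langle(\varrho-1)^2\rangle\le C/\lambda. \label{rho}
\end{equation}
We write $|\nabla\Psi|_\eta^2=\sum_j\eta(x_j)|\nabla_j\Psi|^2$. By
translation invariance, the thermal average of
$\int|\nabla\Psi|_\eta^2$ over the eigenfunctions $\Psi$ is
$\langle K\rangle/V\le C$.

Let us show that, uniformly in $k_0\in\mathbb R^3$,
\begin{equation}
\lambda\sump_{|k-k_0|\le1}S(k)\le CV. \label{ball}
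\end{equation}
For $|k_0|\le3$ this follows from (\ref{apriori}). Otherwise let
$\hat h$ be the translate by $k_0$ of a fixed smooth function that
equals $1$ for $|k|\le1$ and $0$ for $|k|\ge2$. Then $h={\rm div}\,G$
with $\hat G=-ik\hat h/k^2$, and
$|h|+|k_0||G|+|\nabla h|/|k_0|\le C\eta$. For $\xi=\xi[h]$,
integration by parts and the Schwarz inequality in $j$ give
\begin{align*}
\int\theta^2|\xi\Psi|^2
&=-\frac1{\sqrt n}\sum_j\int G(x_j)\cdot
\nabla_j\left(\theta^2\bar\xi|\Psi|^2\right)\\
&\le C\int\Big[|\Psi|^2+\theta|\xi\Psi|
\big(|\Psi|+|\nabla\Psi|_\eta\big)\Big].
\end{align*}
Thus $\langle\theta^2|\xi|^2\rangle\le C$, which controls the
configurations with $\varrho\le2$. For $\varrho>2$ we use
$|\xi|\le C\sqrt n\,\varrho\le2C\sqrt n(\varrho-1)$ and (\ref{rho}).
Therefore $\langle|\xi|^2\rangle\le C/\lambda$, which proves
(\ref{ball}).

We now turn to the moments of $S_q$. Put
$J_q=[H,\rho_q^\dagger]=\sum_je^{iqx_j}(q^2-2iq\cdot\nabla_j)$. The
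first moment is $\langle[\rho_q,J_q]\rangle/2N=q^2$. The third moment
is $\langle[J_q^\dagger,[H,J_q]]\rangle/2N$, where
\begin{align*}
[J_q^\dagger,[K,J_q]]&=\sum_p\left[(q^2+2q\cdot p)^3
+(q^2-2q\cdot p)^3\right]a_p^\dagger a_p,\\
[J_q^\dagger,[W,J_q]]&=\frac4n\sum_{i,j}
\left[1-\cos q\cdot(x_i-x_j)\right](q\cdot\nabla)^2v(x_i-x_j)
=\frac2N\sum_k\Pi_q(k)|\rho_k|^2.
\end{align*}
Here $\Pi_q(k)=P_q(k+q)+P_q(k-q)-2P_q(k)$ and
$P_q(k)=(q\cdot k)^2w(k)$. Separating the term $k=0$, in which
$\rho_0=N$, we obtain Puff's sum rule
\begin{equation}
\int\omega^3S_q(d\omega)=q^2\omega_q^2
+\frac{12q^2}N\sum_p(q\cdot p)^2f_p
+\frac\lambda N\sump_k\Pi_q(k)S(k). \label{third}
\end{equation}
Taylor's formula gives
$|\Pi_q(k)|\le Cq^4\int_{-1}^1(1+|k+sq|)^{-4}ds$. By (\ref{apriori})
and (\ref{ball}), the last two terms of (\ref{third}) are therefore
bounded by $Cq^4/n$.

Let $\pi_q$ be the image of $q^{-2}\omega S_q(d\omega)$ under
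$\omega\mapsto s=\omega^2$. By detailed balance,
$S_q(-d\omega)=e^{-\omega/T}S_q(d\omega)$, it is a probability measure
on $s>0$. Writing $s_0=\omega_q^2$, we have shown that for every
$q\ne0$
\begin{equation}
\left|\int(s-s_0)\,\pi_q(ds)\right|\le Cq^2/n. \label{mean}
\end{equation}
Detailed balance also gives, for $\psi\ge0$,
\begin{gather}
\int\psi(\omega^2)S_q(d\omega)=\psi(0)S_q(\{0\})
+q^2\int\psi(s){\cal C}(s)\,\pi_q(ds),\label{even}\\
{\cal C}(s)=\frac{\coth(\sqrt s/2T)}{\sqrt s}
=2T\sum_{l\in\mathbb Z}\frac1{s+\nu_l^2},\qquad\nu_l=2\pi lT.\nonumber
\end{gather}
We take $\psi=1$ and insert the identity
\begin{equation}
\frac1{s+\nu^2}=\frac1{s_0+\nu^2}-\frac{s-s_0}{(s_0+\nu^2)^2}
+\frac{(s-s_0)^2}{(s_0+\nu^2)^2(s+\nu^2)}. \label{ident}
\end{equation}
Since $q^2{\cal C}(s_0)=S^B(q)$, the result is
\begin{gather}
S(q)=S^B(q)+e_q+R_q,\label{split}\\
R_q=S_q(\{0\})+2Tq^2\sum_l\int
\frac{(s-s_0)^2\,\pi_q(ds)}{(s_0+\nu_l^2)^2(s+\nu_l^2)}\ge0,
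\label{Rq}
\end{gather}
where $e_q=q^2{\cal C}'(s_0)\int(s-s_0)\pi_q(ds)$. From (\ref{mean}),
$|{\cal C}'(s)|\le{\cal C}(s)/s$ and $\coth x\le1+1/x$ we find
\begin{equation}
|e_q|\le\frac Cn\left[\frac1{q^2+2\lambda w(q)}
+\frac T{(q^2+2\lambda w(q))^2}\right]. \label{err}
\end{equation}
Thus, up to the small term $e_q$, the structure factor is at least its
Bogolyubov value. The excess $R_q$ measures the width of the line.

\section{Free energy and collective excitations}

We have $\partial_\lambda F=\frac12\sump_qw(q)[S(q)-1]$, and the same
formula relates $F^B$ to $S^B$. At $\lambda=0$ we have $F\ge F^B$,
because removing the restriction $N'\le N$ increases the statistical
sum. Integrating (\ref{split}) and (\ref{err}) over $\lambda$, we
obtain at $\lambda=1$
\begin{equation}
F-F^B\ge-\frac Cn\sump_q\frac{w(q)}{q^2}
\left[1+\frac T{q^2+2w(q)}\right]\ge-\frac{CV}n. \label{lower}
\end{equation}

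For the upper bound, let $\Gamma_B$ be the Gibbs state on ${\cal F}'$
of the auxiliary Hamiltonian
\[
H_B=\sump_kE_ka_k^\dagger a_k+\tfrac12(Y+Y^\dagger),\qquad
Y=\sump_kw(k)a_ka_{-k}.
\]
Its free energy is $F^B$, its occupation numbers are $f_k^B$, and its
pair amplitudes are $\alpha_k=-w(k)/(2\omega_kt_k)$. We have
$\sump_k(1+k^4)(f_k^B+|\alpha_k|)\le CV$, so Wick's theorem gives
\begin{equation}
\langle N'^2+K^2+Y^\dagger Y\rangle_B\le CV^2. \label{wick}
\end{equation}
Let $P$ project onto $N'\le N$, and put
$\epsilon=\langle1-P\rangle_B\le C/n^2$. The trial state is
$\Gamma_1=P\Gamma_BP/(1-\epsilon)$. It describes exactly $N$
particles.

Let $\Gamma_2$ be the normalized state formed in the same way with
$1-P$. Removing the off-diagonal blocks of a state does not decrease
its entropy. Hence
\[
{\cal S}(\Gamma_B)\le(1-\epsilon){\cal S}(\Gamma_1)
+\epsilon{\cal S}(\Gamma_2)+2\sqrt\epsilon ,
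\]
where the last term bounds the entropy of mixing. By (\ref{entropy})
and (\ref{wick}),
$T\epsilon{\cal S}(\Gamma_2)\le\sqrt{\epsilon\langle K^2\rangle_B}
+C\epsilon V\le CV/n$.

To estimate the energy, write $\rho_k=X_k+\rho_k'$ with
$X_k=a_0^\dagger a_k+a_{-k}^\dagger a_0$. The cross terms in
$\langle|\rho_k|^2\rangle$ vanish, since $\Gamma_1$ commutes with
$(-1)^{N'}$. The operator $\rho_k'$ commutes with $P$. Its
contribution to $\Sp HP\Gamma_BP$ is therefore at most
\[
\frac1{2N}\sump_kw(k)\sum_{p\ne0,-k}
\left[f^B_{p+k}(1+f^B_p)+\alpha_p\alpha_{p+k}\right]\le\frac{CV}n.
\]
On the $N$-particle space,
\[
\frac1{2N}\sump_kw(k)(X_k^\dagger X_k-N)\le
\sump_kw(k)a_k^\dagger a_k+\tfrac12(Y^\dagger\sigma+\sigma Y).
\]
Here $\sigma=N^{-1}\sqrt{(N-N')(N-N'-1)}$ for $N'<N$, and $\sigma=0$
otherwise. We have $PY^\dagger\sigma P=Y^\dagger\sigma$ and
$0\le1-\sigma\le(N'+1)/N$. By (\ref{wick}), replacing $\sigma$ by $1$
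costs at most $CV^2/N$. Thus
$\Sp HP\Gamma_BP\le\langle H_B\rangle_B+CV/n$. The variational
principle and $F\le0$ now give
$F\le(1-\epsilon)F\le F^B+CV/n$. Together with (\ref{lower}), this
proves (A).

Next consider the free energy $F(\kappa,\lambda)$ of
$\kappa K+\lambda W$ for $\kappa,\lambda\in[1/2,3/2]$. It is concave.
After rescaling $w$ and $T$, statement (A) shows that it lies within
$CV/n$ of the corresponding $F^B(\kappa,\lambda)$.

The second derivatives of $F^B(\kappa,\lambda)$ are bounded by $CV$.
Indeed, the first two derivatives of
$\omega=[\kappa q^2(\kappa q^2+2\lambda w)]^{1/2}$ are $O(\omega)$.
Hence the second derivatives of a thermal term in (\ref{bog}) are
$O(Te^{-\omega/2T})$. A zero-point term equals
$-\lambda^2w^2/[2(\omega+\kappa q^2+\lambda w)]$, and its second
derivatives are $O(w)$.

The derivative of a concave function lies between its forward and
backward difference quotients. Taking the step $n^{-1/2}$ at
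$\kappa=\lambda=1$, we find
\begin{equation}
\Big|\sump_qw(q)\left[S(q)-S^B(q)\right]\Big|
+\Big|\sump_qq^2\left(f_q-f_q^B\right)\Big|\le\frac{CV}{\sqrt n}.
\label{deriv}
\end{equation}
Since $R_q\ge0$ for all $q$ and $w\ge c$ on $Q$, relations
(\ref{split}), (\ref{err}) and (\ref{deriv}) imply
\begin{equation}
\sum_{q\in Q}R_q\le CV/\sqrt n. \label{Rsum}
\end{equation}

Let ${\cal C}_1(s)$ be the part of the series for ${\cal C}(s)$ with
$|\nu_l|\le1$. Uniformly in $T\le T_1$, we have
${\cal C}_1(s)\ge c/(1+s)$ and ${\cal C}-{\cal C}_1\le C$. Hence
${\cal C}(s)\le C(1+s){\cal C}_1(s)$. For $q\in Q$ we also have
$(s-s_0)^2\ge c(1+s)(\sqrt s-\omega_q)^2$. Keeping only the terms with
$|\nu_l|\le1$ in (\ref{Rq}) and using (\ref{even}), we obtain
\begin{equation}
\int(|\omega|-\omega_q)^2S_q(d\omega)
+\int\frac{(s-s_0)^2}{1+s}\,\pi_q(ds)\le CR_q. \label{width}
\end{equation}
With (\ref{split}) and (\ref{Rsum}), this proves (\ref{resB1}).

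Finally, $\chi^R/n=2q^2\int(z^2-s)^{-1}\pi_q(ds)$ and
$|z^2-s|\ge c(1+s)$. Identity (\ref{ident}) with $\nu^2=-z^2$,
combined with (\ref{mean}), (\ref{Rsum}) and (\ref{width}), gives
(\ref{resB2}). Statement (B) is proved.

\section{Local phase and one-particle excitations}

We now use the canonical ensembles with $N-1$, $N$ and $N+1$
particles, for the same potential. In the ensemble with $M$ particles
the preceding results apply with $n$ replaced by $M/V$ and $w$ by
$Mw/N$. These are relative changes of order $1/N$, so (\ref{apriori}),
(\ref{rho}), (\ref{deriv}) and (B) hold in all three ensembles. We
keep the normalizations $1/N$ in (\ref{meas}) and $1/n$ in
(\ref{local}). In any of these ensembles we write
$\|X\|_T^2=\langle X^\dagger X\rangle$. The symbol $\|X\|$ denotes the
operator norm.

Let $a(x)$ be the field operator and $a[h]=\int h(x)a(x)dx$. The local
phase operator is
\begin{equation}
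U=n^{-1/2}\,\theta\,a[\eta]. \label{U}
\end{equation}
We first show that it is a contraction which is almost conserved and
almost unitary.

For a function $b$ of the positions, $a(x)b=b_xa(x)$, where $b_x$ is
the value of $b$ after a particle is added at $x$. Because of the term
$\eta_*$ in (\ref{local}), for any wave functions $\Phi$ and $\Phi_x$,
\begin{equation}
\begin{gathered}
\int\eta(x)\|\varrho^{-1/2}a(x)\Phi\|^2dx
=\int\sum_j\frac{\eta(x_j)|\Phi|^2}{\varrho-\eta(x_j)/n}
\le n\|\Phi\|^2,\\
\Big\|\int\eta(x)a^\dagger(x)\Phi_x\,dx\Big\|^2
\le n\int\eta(x)\|\varrho^{1/2}\Phi_x\|^2dx.
\end{gathered}\label{basic}
\end{equation}
The second inequality is dual to the first. Since
$\theta\le\varrho^{-1/2}$ and $\int\eta=1$, it follows that
\begin{equation}
\|U\|\le1,\qquad\|[U,b]\|\le\sup|b_x-b|. \label{comm}
\end{equation}

With $\phi(x)=n^{-1}\sum_jv(x-x_j)$, the equation of motion of $U$ is
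\begin{equation}
\sqrt n\,[U,H]=-\theta a[\nabla^2\eta]
+\theta\int\eta(x)\phi(x)a(x)dx+[\theta,K]\,a[\eta]. \label{motion}
\end{equation}
Define
\[
\Xi=1+\big|\xi[\nabla^2\eta]\big|+\Big(n\int\eta\phi^2\Big)^{1/2},
\qquad
I(\Phi)=\int\left(\Xi^2|\Phi|^2+|\nabla\Phi|_\eta^2\right).
\]
Then $|\Xi_x-\Xi|\le Cn^{-1/2}$. By (\ref{apriori}), the thermal
average of $I(\Psi)$ is at most $C$. We estimate the three terms of
(\ref{motion}), and their adjoints, on a vector $\Phi$.

For the first term, integration by parts gives
$\|a[\nabla^2\eta]\Phi\|^2\le CI(\Phi)$. The same bound holds for its
adjoint, by the commutation relations and $I(\theta\Phi)\le CI(\Phi)$.
For the second term and its adjoint, the Schwarz inequality in $x$ and
(\ref{basic}) bound the squared norm by $C\|\Xi\Phi\|^2$. For the
third term we use
\[
[\theta,K]=-\frac{\theta^2\xi[\nabla^2\eta]}{2\sqrt n}
+\frac{\theta^3}{2n^2}\sum_j|\nabla\eta(x_j)|^2
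-\frac{\theta^2}n\sum_j\nabla\eta(x_j)\cdot\nabla_j .
\]
It implies the pointwise bound
$|[\theta,K]\Phi|^2\le C(n\varrho)^{-1}
(\Xi^2|\Phi|^2+|\nabla\Phi|_\eta^2)$. The adjoint of the third term is
then controlled by the second inequality in (\ref{basic}). The term
itself is controlled by the first inequality, applied to the function
$(\Xi^2|\Phi|^2+|\nabla\Phi|_\eta^2)^{1/2}$. Altogether,
\begin{equation}
\|[H,U]\Phi\|^2+\|[H,U^\dagger]\Phi\|^2\le CI(\Phi)/n. \label{HU}
\end{equation}

Next,
$\|a(x)-a(x')\|_T^2\le|x-x'|^2\langle K\rangle/V\le C|x-x'|^2$, with
distances measured on the torus. Since
$|1-\theta|\le|\varrho-1|\varrho^{-1/2}$, relations (\ref{basic}) and
(\ref{rho}) give $\|(1-\theta)a[\eta]\|_T\le C$. Thus
\begin{equation}
a(x)=\sqrt n\,U+r(x),\qquad\|r(x)\|_T\le C(1+|x|). \label{near}
\end{equation}
This operator relation takes the place of the C-number substitution.
It implies $\|U\|_T=1+O(n^{-1/2})$. Further,
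$|\theta_x-\theta|\le C\theta^2/n$, so
$\|U^\dagger\|_T\ge n^{-1/2}\|a[\eta]\theta\|_T\ge\|U\|_T-C/n$. As $U$
is a contraction, we conclude that
\begin{equation}
\|1-U^\dagger U\|_T+\|1-UU^\dagger\|_T\le Cn^{-1/4}. \label{unit}
\end{equation}

Now let $M=N$ or $M=N+1$. For operators that map $M$ particles to
$M-1$ particles, introduce the scalar product
\begin{equation}
(X,X')=\langle X^\dagger X'\rangle_M+\langle X'X^\dagger\rangle_{M-1}
=\sum_{i,j}(p_i+p_j)\overline{X_{ji}}X'_{ji}, \label{inner}
\end{equation}
with norm $\|\cdot\|_*$. The index $i$ refers to the $M$-particle
ensemble and $j$ to the $(M-1)$-particle ensemble. Functions of
$\omega={\cal E}_i-{\cal E}_j$ act by multiplying the matrix elements,
so that $\omega X=[X,H]$. Put $\mu=F_M-F_{M-1}$, $y=\omega-\mu$ and
\begin{equation}
\Theta=\frac{p_j-p_i}{p_j+p_i}=\tanh\frac y{2T},\qquad
(X,\Theta X')=\langle X'X^\dagger\rangle_{M-1}
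-\langle X^\dagger X'\rangle_M. \label{Theta}
\end{equation}
We have $\|U\|_*^2=2+o(1)$, $\|\omega U\|_*=o(1)$ and
$(U,\Theta U)=o(1)$. Suppose that $|\mu|\ge\epsilon$ for a fixed
$\epsilon>0$. On the interval $|\omega|\le\epsilon/2$, which carries
all but $o(1)$ of the weight of $U$, the function $\Theta$ would have
constant sign and modulus at least $\tanh(\epsilon/4T_1)$. This is
impossible for large $n$. Hence
\begin{equation}
\mu=o(1). \label{mu}
\end{equation}

We next attach a density wave to $U$. Take a shell $Q'$, a point
$q_0\in Q'$ and a small $\delta>0$. Let $\hat h$ be smooth, real, even
and supported within distance $\delta$ of $\pm q_0$. In particular
$\int h=0$. Put $\Omega=\omega_{q_0}$, $t=t_{q_0}$, $S_0=S^B(q_0)$ and
\begin{equation}
m=\int h^2=\frac1V\sum_q\hat h(q)^2,\qquad
m_*=\|a[h]\|_*^2=\frac1V\sum_q\hat h(q)^2(1+f_q^M+f_q^{M-1}).
\label{mass}
\end{equation}
In the rest of this section, $C$ and $c$ may depend on $Q'$ but not on
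$h$ or $\delta$, whereas $O(\cdot)$ and $o(1)$ may depend on $h$. The
sign $\approx$ means equality up to an error of at most
$C\delta m_*+o(1)$. Note that $m\le m_*=O(1)$.

Write $\xi=\xi[h]$, $J=[H,\xi]$ and $D=n^{-1}\sum_j|\nabla h(x_j)|^2$.
Their norms $\|\cdot\|_T$ are $O(1)$, by (B) and (\ref{rho}). We have
no bound on higher moments of $\xi$, so we truncate it:
\begin{equation}
B=\tau(\xi),\qquad\tau(s)=R\tanh(s/R),\qquad R=n^{1/8},\qquad Z=UB.
\label{Z}
\end{equation}
Then $[H,B]=\tau'(\xi)J-\tau''(\xi)D$ and
$\langle B[H,B]\rangle=\langle\tau'(\xi)^2D\rangle$. The bounds
$0\le1-\tau'(s)\le\min(1,|s|/R)$ and $|\tau''|\le1/R$ give
\begin{equation}
\|[H,B]\|_T\le\|J\|_T+o(1),\qquad
\langle B[H,B]\rangle=\langle D\rangle+o(1). \label{HB}
\end{equation}

By (\ref{comm}), the commutators of $U$ with $B$, $\tau'(\xi)$,
$\tau''(\xi)$ and $D$ have operator norm $O(n^{-1/2})$. By
(\ref{basic}) the same holds for $[U,J]$, because $[\theta,J]$ is a
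function bounded by $O(n^{-1/2})\theta$ and
$[a[\eta],J]=n^{-1/2}a[\eta\nabla^2h+2\nabla\eta\cdot\nabla h]$. Since
$|B|\le R$, estimate (\ref{HU}) gives
$\|[H,U]B\|_T+\|B[H,U^\dagger]\|_T=O(Rn^{-1/2})$.

Let $(U^\sharp,Z^\sharp)$ stand for $(U,Z)$ or
$(U^\dagger,Z^\dagger)$. The preceding bounds and (\ref{unit}) show
that
\[
Z^\sharp=U^\sharp B,\qquad[H,Z^\sharp]=U^\sharp[H,B],\qquad
(U^\sharp)^\dagger U^\sharp B=B,
\]
each up to an error $O(n^{-1/8})$ in the norm $\|\cdot\|_T$. With
(\ref{HB}), this yields
\begin{equation}
\begin{gathered}
\|Z^\sharp\|_T^2=\langle B^2\rangle+o(1),\qquad
\|[H,Z^\sharp]\|_T^2\le\langle J^\dagger J\rangle+o(1),\\
\langle(Z^\sharp)^\dagger[H,Z^\sharp]\rangle=\langle D\rangle+o(1).
\end{gathered}\label{Zmom}
\end{equation}

These three relations fix the frequency of $Z$. We use the expansion
$y\tanh(y/2T)=4T\sum_{l\ge0}y^2/(y^2+\tilde\nu_l^2)$, where
$\tilde\nu_l=(2l+1)\pi T$. Let $\gamma_0+\gamma_1y^2$ be the tangent
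to this function of $y^2$ at $y^2=\Omega^2$. By (\ref{ident}),
\[
d(y)\equiv\gamma_0+\gamma_1y^2-y\tanh\frac y{2T}
=4T\sum_{l\ge0}\frac{\tilde\nu_l^2(y^2-\Omega^2)^2}
{(\Omega^2+\tilde\nu_l^2)^2(y^2+\tilde\nu_l^2)}.
\]
For a lower bound we keep the terms with
$1\le\tilde\nu_l\le1+4\pi T_1$. For an upper bound we use
$\nu^2/(y^2+\nu^2)\le(1+\nu^2)/(1+y^2)$. This gives
\begin{equation}
c(|y|-\Omega)^2\le d(y)\le C(|y|-\Omega)^2. \label{d}
\end{equation}
Also $c\le\gamma_0=d(0)\le C$ and $0<\gamma_1\le C$.

In each ensemble $\langle D\rangle=\langle\xi J\rangle$. Detailed
balance, (\ref{d}) and (\ref{resB1}) therefore give
\[
\langle\gamma_0\xi^2+\gamma_1J^\dagger J-D\rangle
=\frac1V\sum_q\hat h(q)^2\int d(\omega)S_q(d\omega)
\le C\delta^2m+o(1).
\]
On the other hand, (\ref{Theta}), (\ref{mu}) and (\ref{Zmom}) give
\[
(Z,d(y)Z)\le\sum_{M'=M-1,M}
\langle\gamma_0B^2+\gamma_1J^\dagger J-D\rangle_{M'}+o(1).
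\]
Combining the two, we find
\begin{equation}
\big\|(|y|-\Omega)Z\big\|_*^2
+\sum_{M'=M-1,M}\langle\xi^2-B^2\rangle_{M'}\le C\delta^2m+o(1).
\label{conc}
\end{equation}
Since $B^2\le B\xi\le\xi^2$, it follows from (\ref{conc}) and
(\ref{resB1}) that in both ensembles
\begin{equation}
\langle B^2\rangle\approx\langle B\xi\rangle\approx
\langle\xi^2\rangle\approx S_0m. \label{BB}
\end{equation}

It remains to compute the overlap of $Z$ with $a[h]$. We have
$B_x=B+n^{-1/2}h(x)\beta_x$, where $\beta_x$ is a mean value of
$\tau'$ and $0\le1-\beta_x\le\min\{1,O(1+|\xi|)/R\}$. Since
$\|\xi U\|_T=O(1)$ by (\ref{comm}), relation (\ref{near}) gives
\begin{equation}
\|n^{-1/2}\beta_xa(x)-U\|_T=O\big((1+|x|)/R\big). \label{beta}
\end{equation}
We insert (\ref{near}) and (\ref{beta}) into the identity
\[
\langle B\xi\rangle
=\frac1{\sqrt n}\int h(x)\langle a^\dagger(x)Ba(x)\rangle dx
+\frac1n\int h(x)^2\langle a^\dagger(x)\beta_xa(x)\rangle dx .
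\]
The second term is $m+o(1)$. In the first term, the part containing
$U^\dagger BU$ vanishes because $\int h=0$. The part quadratic in $r$
is $O(Rn^{-1/2})$, and the cross terms equal
$2\,\re\langle U^\dagger Ba[h]\rangle$. Hence
\begin{equation}
2\,\re\langle Z^\dagger a[h]\rangle=\langle B\xi\rangle-m+o(1).
\label{over1}
\end{equation}
Further, by (\ref{basic}) the operator
\[
[a[h],U^\dagger]=\frac1{\sqrt n}\left\{\theta\int h\eta
+a[\eta]^\dagger\int h(x)(\theta_x-\theta)a(x)dx\right\}
\]
has norm $O(n^{-1/2})$, while
$[a[h],B]=n^{-1/2}\int h(x)^2\beta_xa(x)dx$. Using
$Z^\dagger=U^\dagger B+O(n^{-1/2})$ and (\ref{beta}), we obtain
\begin{equation}
\langle[a[h],Z^\dagger]\rangle=m+o(1). \label{over2}
\end{equation}
Relations (\ref{over1}) and (\ref{over2}) hold in each ensemble. With
(\ref{Zmom}) and (\ref{BB}) they give
\begin{equation}
\begin{gathered}
(Z,Z)\approx2S_0m,\qquad(Z,\Theta Z)\approx0,\\
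\re(Z,a[h])\approx S_0m,\qquad\re(\Theta Z,a[h])\approx m.
\end{gathered}\label{four}
\end{equation}

Let $Z_+$ and $Z_-$ be the parts of $Z$ with $y\ge0$ and $y<0$. By
concavity of $\tanh$ on the positive axis,
\begin{equation}
|\Theta\mp t|\le\big||y|-\Omega\big|/\Omega
\qquad\mbox{for }\pm y\ge0. \label{step}
\end{equation}
By (\ref{conc}), we may therefore replace $\Theta Z$ by $t(Z_+-Z_-)$
in (\ref{four}). As $t\ge c$, it follows that
\[
\|Z_\pm\|_*^2\approx S_0m,\qquad
\re(Z_\pm,a[h])\approx c_\pm S_0m,\qquad
c_\pm=\frac12\Big(1\pm\frac\Omega{q_0^2}\Big).
\]
Put $\tilde Z=c_+Z_++c_-Z_-$. Since $c_\pm^2S_0=b^\pm_{q_0}/t$ and
$(b_q^++b_q^-)/t_q=1+2f_q^B$, we arrive at
\begin{gather}
\|c_\pm Z_\pm\|_*^2\approx mb^\pm_{q_0}/t,\label{weights}\\
\|a[h]-\tilde Z\|_*^2\approx m_*-m(1+2f_{q_0}^B)\approx
\frac1V\sum_q\hat h(q)^2\left(f_q^M+f_q^{M-1}-2f_q^B\right).
\label{dist}
\end{gather}
Thus $a[h]$ contains the two Bogolyubov lines with their full weights.
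Any further component would raise the occupation numbers above
$f_q^B$.

\section{Distribution function and the question of the gap}

Such a component is excluded by the kinetic energy, which is known
from (\ref{deriv}). Take $Q'\supset Q$ and $\delta$ smaller than half
the inner radius of $Q'$. Choose finitely many functions $h_l$ of the
above type, with centres $k_l\in Q'$, such that
$\sum_l\hat h_l^2\le1$, with equality on $Q'$. The sum of the
corresponding $m_*$ is bounded independently of $\delta$. We multiply
(\ref{dist}) by $k_l^2$, sum over $l$, and use $f_q\ge0$ and
(\ref{deriv}):
\begin{equation}
\sum_lk_l^2\|a[h_l]-\tilde Z_l\|_*^2\le
\frac2V\sump_{q\notin Q'}q^2f_q^B+C_{Q'}\delta+o(1). \label{sumwin}
\end{equation}
The function $q^2f_q^B$ is bounded and decreases rapidly, uniformly in
$T\le T_1$. Hence the right-hand side becomes arbitrarily small,
uniformly in $L$ and $T$, if we choose first $Q'$ large, then $\delta$
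small, and then $n$ large. For those $l$ for which the support of
$\hat h_l$ meets $Q$, we have $|k_l|\ge q_1/2$, and the sum of their
$m_*$ is bounded independently of $Q'$.

To prove (\ref{resC3}) we may assume that $\varphi$ is even in $q$.
Conservation of momentum gives
\begin{equation}
\Big(a[h_l],\varphi(k_l,\omega)\frac{1-\Theta}2\,a[h_l]\Big)
=\frac1V\sum_q\hat h_l(q)^2\int\varphi(k_l,\omega)A_q^{<,M}(d\omega).
\label{link}
\end{equation}
The same identity with $1+\Theta$ gives $A_q^{>,M-1}$. We sum
(\ref{link}) over the indices $l$ just described. On the right,
replacing $\varphi(k_l,\omega)$ by $\varphi(q,\omega)$ costs at most
$C\delta$. On the left, (\ref{sumwin}) and the Schwarz inequality
allow us to replace $a[h_l]$ by $\tilde Z_l$ at an arbitrarily small
cost. By (\ref{mu}), (\ref{conc}) and (\ref{step}), we may then
replace $\omega$ by $\pm\omega_{k_l}$ and $\Theta$ by $\pm t_{k_l}$ on
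the two parts of $\tilde Z_l$, at a total cost $C_{Q'}\delta+o(1)$.
The weights (\ref{weights}) now give the measures in (\ref{bog}).

This proves (\ref{resC3}) for the four measures $A^{<,N}$, $A^{>,N}$,
$A^{<,N+1}$ and $A^{>,N-1}$. Taking $\varphi$ independent of $\omega$,
we see that the distribution function $f_q$ converges weakly to
$f_q^B$ away from $q=0$.

To pass from weak convergence to (\ref{resC1}) and (\ref{resC2}), we
use the exact moments
\[
\int A_q(d\omega)=1,\qquad
\int\omega A_q(d\omega)=\langle[[a_q,H],a_q^\dagger]\rangle
=q^2+\frac1N\sum_{p\ne q}w(q-p)f_p .
\]
We have $\sum_pf_p=N$, $f_p=f_{-p}$ and $\sum_pp^2f_p\le CV$. In
particular, the omitted term $p=q$ is $O(1/n)$ on any shell. Expanding
$w(q-p)$ in $p$, we obtain on any shell
\begin{equation}
\int\omega A_q(d\omega)=E_q+O(1/n). \label{centroid}
\end{equation}

Let $\zeta(q)\ge0$ be a smooth function that equals $1$ on $Q$ and is
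supported in a larger shell. Put
$\omega_*=2+\max_{{\rm supp}\,\zeta}\omega_q$ and
$\ell_\pm(\omega)=\max(\pm\omega-\omega_*,0)$. In this paragraph the
average of a measure means $V^{-1}\sum_q\zeta(q)\int$. From
(\ref{Theta}) we have $A^{>,M-1}=e^{(\omega-\mu)/T}A^{<,M}$. For
$|\mu|\le1$ this implies
\[
\ell_-A^{>,N}\le C\min(1,\ell_-)A^{<,N+1},\qquad
\ell_+A^{<,N}\le C\min(1,\ell_+)A^{>,N-1}.
\]
The averages of the right-hand sides are $o(1)$ by (\ref{resC3}). Next
we apply (\ref{resC3}) to the bounded function $\omega-\ell_++\ell_-$
and subtract the result from (\ref{centroid}). This shows that the
average of $(\ell_+-\ell_-)(A^>-A^<)$ is $o(1)$. Consequently the
average of $(\ell_++\ell_-)(A^>+A^<)$ is $o(1)$ as well. The remaining
function $||\omega|-\omega_q|-\ell_+-\ell_-$ is bounded, Lipschitz and
zero at $\pm\omega_q$. One more application of (\ref{resC3}) proves
(\ref{resC1}).

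Finally, let $\psi(\omega)$ be any Lipschitz function. It differs from
its linear interpolation through the points $\pm\omega_q$ by at most
$C_\psi||\omega|-\omega_q|$. The integral of the linear function
against $A_q$ is determined by the two moments. Therefore
(\ref{resC1}) and (\ref{centroid}) give
\begin{equation}
\frac1V\sum_{q\in Q}\left|\int\psi(\omega)A_q(d\omega)
-b_q^+\psi(\omega_q)+b_q^-\psi(-\omega_q)\right|=o(1). \label{final}
\end{equation}
The choice $\psi=(z-\omega)^{-1}$ gives (\ref{resC2}) and completes
the proof of (C). The choice of an oscillating exponential gives
convergence of the Green's function at each fixed real time.

Equation (\ref{centroid}) explains the origin of the branch
(\ref{gap}). A one-pole approximation that respects the first two
moments must place its pole at $E_q$. In the true limit, this moment
is shared between two lines:
\begin{equation}
E_q=b_q^+\omega_q+(-b_q^-)(-\omega_q). \label{share}
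\end{equation}
As $q\to0$ the weights $b_q^\pm$ grow like $1/|q|$, so the moment
tends to $\Delta$ while both frequencies tend to zero. Since
$E_q^2-\omega_q^2=w(q)^2>0$, relation (\ref{resC1}) shows that the
spectral weight near $E_q$ vanishes in the limit.

Now fix $\epsilon>0$ and choose a shell on which
$\omega_q<\epsilon/2$. By (\ref{resC3}), for every sufficiently large
$n$ the interval $|\omega|<\epsilon$ carries a one-particle weight per
unit volume that stays positive as $V\to\infty$. Any gap of the
infinite system must therefore tend to zero as $n\to\infty$, whereas
$\Delta=w(0)$ is fixed.

The condensate is also depleted. With $n_0=f_0/V$, weak convergence of
the distribution function gives, at any fixed $T\ge0$,
\begin{equation}
\liminf_{n\to\infty}\,\liminf_{V\to\infty}\,(n-n_0)\ge
\int\frac{d^3q}{(2\pi)^3}\,f_q^B>0. \label{depl}
\end{equation}
Hence the hypothesis of \cite{BT} that $n_0\to n$ as $T\to0$ does not
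hold exactly for these potentials.

\section{Conclusions}

We have considered the canonical ensemble at high density and fixed
$nu(q)$, for smooth $u(q)>0$ and for temperatures up to any fixed
multiple of $nu(0)$. The following results hold uniformly in the
volume, without any assumption of condensation or broken symmetry.

(i) The free energy per unit volume has the Bogolyubov value up to
$O(1/n)$.

(ii) The density-density Green's function has the Bogolyubov form up
to $O(n^{-1/2})$, in the mean over any shell of wave vectors. In
particular, at $T=0$ every point of the phonon-roton curve is
approached by exact energy-momentum eigenvalues when first
$V\to\infty$ and then $n\to\infty$.

(iii) The limiting one-particle Green's function has the same poles,
with Bogolyubov's residues. The distribution function converges weakly
to Bogolyubov's at nonzero momenta.

(iv) The energy $\varepsilon_q+nu(q)$ is the first moment of the
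limiting one-particle spectral function. No spectral weight remains at
this energy, and there is no one-particle gap of order $nu(0)$.

These statements have definite limits. They hold in the mean over $q$,
and so allow a vanishing fraction of exceptional wave vectors. We give
no rate of convergence in (iii). The shell is fixed before
$n\to\infty$, so we prove neither condensation nor the exact absence
of a one-particle gap at finite $n$. Unlike the finite-volume theorems
\cite{Sei,DN}, our results do not exclude levels of vanishing spectral
weight below the Bogolyubov spectrum. They therefore establish neither
the Landau criterion nor the convergence of the whole energy-momentum
spectrum conjectured in \cite{Lew}. The dilute gas with a strong
potential and temperatures of the order of the critical one are not
covered.

\end{document}
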